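\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathbf g}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A short proof of wall crossing for the Chen-Ruan cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the wall crossing formula of Chen and Hu directly from the definition of the Chen-Ruan cup product. The obstruction bundle is read off from one explicit holomorphic $1$-form, and the jump across a wall from one application of Stokes' theorem. No index formula, localization theorem or deRham model is used. The first step also gives their ring isomorphism for abelian orbifolds.
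\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This note gives a short, self-contained proof of the main theorem of Chen and Hu \cite[Theorem 4.3]{CH}. That theorem describes how the Chen-Ruan cup product of a symplectic circle quotient changes when the level of the moment map crosses a wall.

The proof in \cite{CH} has three stages. A product of formal fractional Thom forms is constructed. It is compared with the cup product of \cite{CR} by means of the index formula for orbifold curves. The localization formula is then quoted. Later work gives other access to the first two stages. Goldin, Holm and Knutson \cite{GHK} describe the product for torus quotients in equivariant cohomology, taking the obstruction bundle from Borisov, Chen and Smith \cite[Proposition 6.3]{BCS}. Jarvis, Kaufmann and Kimura \cite{JKK} and Hepworth \cite{H} compute that bundle for nonabelian groups as well.

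The shortest route through the literature that we know combines \cite{H} with Kalkman's formula for manifolds with boundary \cite{K}. Each of these has a substantial argument behind it. Hepworth starts from Chen and Ruan's formula for the rank of the obstruction bundle, and hence from the orbifold index formula. Kalkman's formula is usually obtained by evaluating integrals over small sphere bundles around the fixed set, or by closing up the boundary and applying the localization theorem to the new space \cite{M,JK}.

We need none of this. After recalling the definitions in \S\ref{cr}, we find the obstruction bundle in \S\ref{ob} by asking when
$$z^{-\theta_1}(z-1)^{-\theta_2}\,dz$$
is holomorphic on a branched cover of the sphere. In \S\ref{wall} we work on the submanifold fixed by $g_1,g_2,g_3$, where the $3$-point function comes from an ordinary equivariant form. We subtract multiples of Thom forms from it until it vanishes near the fixed points. What is left has an explicit primitive, and the subtracted terms integrate to the wall contributions. There is no limit to take and no local integral to evaluate. Two examples are given in \S\ref{ex}.

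In the notation of \S\ref{wall}, the result is the following.

\medskip\noindent
{\bf Theorem \ref{main}.}
\emph{Let $G=S^1$ act on a symplectic manifold $M$ with moment map $\mu$, and let $p<q$ be regular values with $\mu^{-1}([p,q])$ compact. Let $g_1g_2g_3=1$ in $G$, and let $\tilde\alpha,\tilde\beta,\tilde\gamma$ be equivariant classes on $M^{g_1},M^{g_2},M^{g_3}$, with Kirwan images $\alpha_r,\beta_r,\gamma_r$ at level $r$. Then
$$\langle\alpha_q\cup\beta_q,\gamma_q\rangle-\langle\alpha_p\cup\beta_p,\gamma_p\rangle
=\sum_F\Res\int_F\frac{\tilde i_{(g_1)}(\tilde\alpha)\,\tilde i_{(g_2)}(\tilde\beta)\,\tilde i_{(g_3)}(\tilde\gamma)}{e_G(N_F)},$$
where $F$ runs over the components of $M^G$ between the two levels and $N_F$ is the normal bundle of $F$ in $M$.}
\medskip

The integrals on the right are Laurent polynomials in the equivariant parameter $u$, and $\Res$ denotes the coefficient of $u^{-1}$. This reading is implicit in \cite{CH} (see the example in \S5.1 there). So is the compactness, which makes the integrals defined. We allow any number of walls between $p$ and $q$, and we assume neither connectedness of the sectors nor Kirwan surjectivity.

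\subsection*{Acknowledgements}
The simplification comes from combining older ideas. Holomorphic forms on abelian covers of the sphere are classical, and the calculation in Proposition \ref{obs} is the three-point version of the one in \cite[\S2.5]{W}. Proposition \ref{stokes} is Kalkman's formula. In the proof given here, the form $\psi$ is the standard one from Berline and Vergne's work \cite{BV}, and the subtracted term is Atiyah and Bott's inverse to restriction to the fixed set \cite{AB}. The bundle $\tilde E$ of \S\ref{cross}, and the count of exponents at fixed points, appear in \cite{GHK}. Twist factors, and the plan of localizing between two levels, are due to \cite{CH}.

\section{The Chen-Ruan cup product for abelian orbifolds}\label{cr}

This section contains only definitions, taken from \cite{CR} and \cite[\S2]{CH}. Let $\X$ be an almost complex orbifold with abelian local groups. Cohomology has real coefficients.

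\subsection{Sectors}\label{sectors}
The twisted sectors $\X_{(g)}$ parametrize points together with an element of the local group, and $H^*_{CR}(\X)=\bigoplus H^*(\X_{(g)})$. The degree shifts will play no role. The Poincar\'e pairing is $\int^{orb}\alpha\, I^*\beta$, where $I$ inverts the group element and a chart $S/\Gamma$ contributes $|\Gamma|^{-1}\int_S$ to the integral.

The triple sectors $\X_{(\g)}$ parametrize points together with a triple $\g=(g_1,g_2,g_3)$ in the local group such that $g_1g_2g_3=1$. They have evaluation maps $\ev_j:\X_{(\g)}\to\X_{(g_j)}$. The group $K=\langle g_1,g_2,g_3\rangle$ acts on the fibers of the pull-back $V$ of $T\X$ to $\X_{(\g)}$. So $V=\bigoplus_\chi V_\chi$ is a sum of eigenbundles, indexed by the characters of $K$. Write
$$\chi(g_j)=e^{2\pi i\theta_j(\chi)},\quad 0\le\theta_j<1,\qquad s(\chi)=\theta_1+\theta_2+\theta_3.$$
Since $g_1g_2g_3=1$, the number $s(\chi)$ is $0$, $1$ or $2$, and
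\begin{equation}\label{s}
s(\chi)=0\iff\chi\text{ is trivial},\qquad s(\chi)=2\iff\theta_1+\theta_2>1.
\end{equation}

\subsection{The cup product}
Let $z:\Sigma\to\PP^1$ be the Galois cover with group $K$ and monodromy $g_1,g_2,g_3$ around $0,1,\infty$, unbranched elsewhere. Thus a small positive loop around the $j$-th point lifts to a path from some $x$ to $g_jx$. The \emph{obstruction bundle} over $\X_{(\g)}$ is
$$E_{(\g)}=\bigl(H^{0,1}(\Sigma)\otimes V\bigr)^K.$$
The cup product is determined through Poincar\'e duality by
\begin{equation}\label{cup}
\langle\alpha\cup\beta,\gamma\rangle=\sum_{(\g)}\int^{orb}_{\X_{(\g)}}\ev_1^*\alpha\;\ev_2^*\beta\;\ev_3^*\gamma\;e(E_{(\g)})
\end{equation}
for all $\gamma$ with compact support.

\section{Holomorphic forms and the obstruction bundle}\label{ob}

\subsection{The obstruction bundle}
We use only the fact that $H^{0,1}(\Sigma)$ is the conjugate of the space of holomorphic $1$-forms.

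\begin{prop}\label{obs}
$E_{(\g)}\cong\bigoplus_{s(\chi)=2}V_\chi$.
\end{prop}

\begin{proof}
For $0\ne v\in V_\chi$, the tensor $\bar\phi\otimes v$ is invariant exactly when $k^*\bar\phi=\chi(k)\bar\phi$ for all $k\in K$. Hence $E_{(\g)}=\bigoplus_\chi\overline{A_\chi}\otimes V_\chi$, where $A_\chi$ is the vector space of holomorphic $1$-forms on $\Sigma$ with $k^*\phi=\chi(k)^{-1}\phi$.

The function $z^{-\theta_1}(z-1)^{-\theta_2}$ has monodromy $\chi^{-1}$. So, away from the fibers over $0,1,\infty$, the holomorphic forms with this transformation law are exactly
$$\phi=P(z)\,z^{-\theta_1}(z-1)^{-\theta_2}\,dz,\qquad P\text{ holomorphic on }\C\setminus\{0,1\}.$$
We determine which of them extend to $\Sigma$. Over $0$ or $\infty$ take a local coordinate $t$ with $z=t^{m}$ or $z=t^{-m}$ respectively. For $ma\in\mathbb Z$ we have
$$z^a\,dz=\pm m\,t^{\pm m(a+1)}\,\frac{dt}{t}.$$
This is regular over $0$ if and only if $a>-1$, and over $\infty$ if and only if $a<-1$. The point $1$ behaves like $0$.

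Apply this to each term of the Laurent expansions of $P$. Since $0\le\theta_j<1$, regularity over $0$ and $1$ says that $P$ is entire. Regularity over $\infty$ then says that $P$ contains only powers $z^n$ with
$$0\le n<\theta_1+\theta_2-1.$$
As $\theta_1+\theta_2<2$, the space $A_\chi$ is a line if $\theta_1+\theta_2>1$ and is zero otherwise. Now use \eqref{s}.
\end{proof}

\subsection{Ring isomorphism}
This subsection is not needed for wall crossing. It recovers the other theorem of \cite{CH}.

The \emph{twist factor} $t(g)$ is the formal product of the Thom classes of the normal eigenbundles of $g$, where the one with eigenvalue $e^{2\pi i\theta}$, $0<\theta<1$, has exponent $\theta$. In $t(g_1)t(g_2)/t(g_1g_2)$ the Thom class of $V_\chi$ therefore has exponent $\lfloor\theta_1+\theta_2\rfloor$. The $V_\chi$ with $\theta_1+\theta_2=1$ make up the normal bundle of $I\circ\ev_3:\X_{(\g)}\to\X_{(g_1g_2)}$. In \cite[\S3.3]{CH} these factors are read as a push-forward and the remaining ones as Euler classes. That is, the wedge product is defined by
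$$\alpha\wedge\beta=\sum_{(\g)}(I\circ\ev_3)_*\Bigl(\ev_1^*\alpha\;\ev_2^*\beta\prod_{\theta_1+\theta_2>1}e(V_\chi)\Bigr).$$

\begin{corollary}
The products $\wedge$ and $\cup$ on $H^*_{CR}(\X)$ coincide.
\end{corollary}

\begin{proof}
By Proposition \ref{obs}, the product of Euler classes above is $e(E_{(\g)})$. Push-forward is adjoint to pull-back, and $(I\circ\ev_3)^*I^*\gamma=\ev_3^*\gamma$. So $\langle\alpha\wedge\beta,\gamma\rangle$ is the right side of \eqref{cup}.
\end{proof}

\section{Circle reduction and wall crossing}\label{wall}

From now on $G=S^1$, and $\xi$ is the vector field whose flow at time $t$ is the action of $e^{2\pi it}$. Manifolds may have components of different dimensions.

\subsection{Equivariant forms}\label{forms}
Equivariant forms are polynomials in $u$ with invariant forms as coefficients, and their differential is $D=d-u\iota_\xi$. We shall also use Laurent polynomials. Since $\iota_\xi\sigma$ has no part of top degree, Stokes' theorem reads $\int_WD\sigma=\int_{\partial W}\sigma$. Besides homotopy invariance we need two textbook facts \cite{GS}.
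\begin{enumerate}
\item If $G$ has no fixed point on $Z$, then pull-back of forms gives a ring isomorphism $H^*(Z/G)\to H^*_G(Z)$. We call its inverse $\kappa$.
\item An equivariant complex vector bundle $N$ over a compact manifold $F$ has an equivariant Thom form. This is a closed, compactly supported form of degree $2\operatorname{rk}_\C N$ with fiber integral $1$. Its restriction $e$ to $F$ represents $e_G(N)$.
\end{enumerate}
If $G$ fixes $F$ and has nonzero weights $w_1,\dots,w_n$ on $N$, then $e$ is $w_1\cdots w_nu^n$ plus terms of positive form degree, which are nilpotent. In that case $e$ has a closed inverse, a Laurent polynomial in $u$.

\subsection{An application of Stokes' theorem}
Let $W$ be a compact $G$-manifold with an invariant almost complex structure and with no fixed point on $\partial W$. Let $\nu_F$ be the normal bundle in $W$ of a component $F$ of $W^G$. Orient $\partial W/G$ so that the outward normal, then $\xi$, then a positive frame of $\partial W/G$ form a positive frame of $W$.

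\begin{prop}\label{stokes}
For $\eta\in H^*_G(W)$,
$$\int^{orb}_{\partial W/G}\kappa(\eta|_{\partial W})=\sum_F\Res\int_F\frac{\eta}{e_G(\nu_F)}.$$
\end{prop}

\begin{proof}
Fix an invariant metric, and identify the bundles $\pi:\nu_F\to F$ with disjoint invariant tubular neighbourhoods in the interior of $W$. Choose Thom forms $\tau_F$, put $e_F=\tau_F|_F$, and represent $\eta$ by a closed equivariant form. (If $\nu_F=0$, then $\tau_F=e_F=1$.) We may assume that
$$\eta=\pi^*(\eta|_F)\quad\text{and}\quad\tau_F=\pi^*e_F\qquad\text{near }F.$$
Indeed, pull both back by the map which is $v\mapsto\rho(|v|)v$ on each $\nu_F$ and the identity elsewhere, where $\rho$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. This map is equivariantly homotopic to the identity and has degree one on each fiber. So it preserves the class of $\eta$ and takes Thom forms to Thom forms.

The closed form
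$$\eta'=\eta-\sum_F\pi^*\Bigl(\frac{\eta|_F}{e_F}\Bigr)\tau_F$$
now vanishes near $W^G$ and equals $\eta$ near $\partial W$. On $W\setminus W^G$ put
$$\lambda=\frac{\langle\xi,\cdot\rangle}{|\xi|^2},\qquad
\psi=\frac{\lambda}{D\lambda}=\frac{\lambda}{d\lambda-u}=-\sum_{n\ge0}\frac{\lambda\,(d\lambda)^n}{u^{n+1}}.$$
The sum is finite, and $D\psi=1$. Thus $\psi\eta'$, extended by zero, is a smooth primitive of $\eta'$ on all of $W$. Stokes' theorem gives
\begin{equation}\label{key}
\int_W\eta-\sum_F\int_F\frac{\eta}{e_F}=\int_{\partial W}\psi\,\eta.
\end{equation}

On $\partial W$ write $\eta=b+D\sigma$, where $b$ is the pull-back of a form representing $\kappa(\eta|_{\partial W})$ and $\sigma$ is polynomial in $u$. Since $\psi\,D\sigma=\sigma-D(\psi\sigma)$, the right side of \eqref{key} equals $\int_{\partial W}(\psi b+\sigma)$. Take the coefficient of $u^{-1}$. The polynomials $\int_W\eta$ and $\int_{\partial W}\sigma$ drop out, and we are left with
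$$\sum_F\Res\int_F\frac{\eta}{e_F}=\int_{\partial W}\lambda\,b=\int^{orb}_{\partial W/G}b.$$
The last equality holds because $\lambda(\xi)=1$ and, for a slice $S$ with stabilizer $\Gamma$, the covering $G\times S\to G\times_\Gamma S$ has degree $|\Gamma|$.
\end{proof}

\subsection{The quotients and the twisted forms}\label{setup}
Let $G$ act on $(M,\omega)$ with $d\mu=-\iota_\xi\omega$. With our signs, a line of weight $w$ has Euler class $wu$ and its moment map is a positive multiple of $w|z|^2$, as in \cite[\S5.1]{CH}. Choose an invariant compatible almost complex structure $J$. Then $J\nabla\mu=\xi$.

For a regular value $r$, put $M(r)=\mu^{-1}(r)$ and $X_r=M(r)/G$. Along $M(r)$ there is an orthogonal splitting
\begin{equation}\label{split}
TM=\C\xi\oplus H.
\end{equation}
Here $H$ is the pull-back of $TX_r$, and $J|_H$ gives the almost complex structure of $X_r$. The local groups of $X_r$ are the stabilizers in $G$. Its twisted sectors are therefore $M(r)^g/G$ and its triple sectors are $M(r)^K/G$, where we keep all components with the same label together. The Kirwan map from $H^*_{G,CR}(M)=\bigoplus_gH^*_G(M^g)$ to $H^*_{CR}(X_r)$ sends $\tilde\alpha\in H^*_G(M^g)$ to $\alpha_r=\kappa(\tilde\alpha|_{M(r)^g})$.

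By trilinearity it suffices to treat classes from three summands, labelled $g_1,g_2,g_3$. Only triples with $g_1g_2g_3=1$ enter \eqref{cup}. As in \cite[\S4.3]{CH} we fix such a triple, and we define $K\subset G$, $\theta_j(\chi)$ and $s(\chi)$ as in \S\ref{sectors}.

The \emph{equivariant twisted form} $\tilde i_{(g)}(\tilde\alpha)$ is the formal product of $\tilde\alpha$ with the twist factor of $M^g\subset M$, formed from equivariant Thom classes. The theorem involves only its restriction to a component $F$ of $M^G$, where Thom classes become Euler classes. If $N_F=\bigoplus_\chi N_\chi$ is the decomposition under $K$, the twist factor of $g_j$ restricts to $\prod_\chi e_G(N_\chi)^{\theta_j(\chi)}$. Formal powers are multiplied by adding exponents. So the numerator in the theorem is, by definition, the ordinary equivariant class
\begin{equation}\label{num}
\tilde i_{(g_1)}(\tilde\alpha)\,\tilde i_{(g_2)}(\tilde\beta)\,\tilde i_{(g_3)}(\tilde\gamma)\big|_F
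=(\tilde\alpha\tilde\beta\tilde\gamma)|_F\prod_\chi e_G(N_\chi)^{s(\chi)}.
\end{equation}

\subsection{Wall crossing}\label{cross}

\begin{theorem}[Chen-Hu]\label{main}
Let $p<q$ be regular values of $\mu$ with $\mu^{-1}([p,q])$ compact. Let $g_1g_2g_3=1$, and let $\tilde\alpha\in H^*_G(M^{g_1})$, $\tilde\beta\in H^*_G(M^{g_2})$, $\tilde\gamma\in H^*_G(M^{g_3})$. Then
$$\langle\alpha_q\cup\beta_q,\gamma_q\rangle-\langle\alpha_p\cup\beta_p,\gamma_p\rangle
=\sum_F\Res\int_F\frac{\tilde i_{(g_1)}(\tilde\alpha)\,\tilde i_{(g_2)}(\tilde\beta)\,\tilde i_{(g_3)}(\tilde\gamma)}{e_G(N_F)},$$
where $F$ runs over the components of $M^G\cap\mu^{-1}([p,q])$.
\end{theorem}

\begin{proof}
The fixed set $M^K$ is a closed, invariant, almost complex submanifold. The field $\nabla\mu$ is tangent to it and does not vanish on the levels $p$ and $q$. Hence
$$W=M^K\cap\mu^{-1}([p,q])$$
satisfies the hypotheses of Proposition \ref{stokes}. Its fixed components are the $F$ in the statement. The quotient $\partial W/G$ consists of the triple sectors $Y_r=M(r)^K/G$ for $r=p,q$. Since $J\nabla\mu=\xi$, the sector $Y_q$ receives its complex orientation and $Y_p$ the opposite one. (If $K$ is infinite, then $M^K=M^G$ and both $Y_r$ are empty. The argument covers this case too.)

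Decompose $TM|_W=\bigoplus_\chi\tilde V_\chi$ under $K$. The summands are $G$-equivariant because $G$ is abelian. Put
$$\tilde E=\bigoplus_{s(\chi)=2}\tilde V_\chi,\qquad
\eta=(\tilde\alpha\tilde\beta\tilde\gamma)|_W\;e_G(\tilde E)\in H^*_G(W).$$
We evaluate the two sides of Proposition \ref{stokes} for this class.

\emph{On the boundary.} The group $K$ acts trivially on the line $\C\xi$ in \eqref{split}. So for nontrivial $\chi$, the restriction of $\tilde V_\chi$ to $M(r)^K$ is the pull-back of $V_\chi$ from $Y_r$. By Proposition \ref{obs}, $\tilde E$ restricts to the pull-back of $E_{(\g)}$, and $\kappa$ takes $e_G(\tilde E)$ to $e(E_{(\g)})$. By \eqref{cup},
$$\int^{orb}_{\partial W/G}\kappa(\eta|_{\partial W})
=\langle\alpha_q\cup\beta_q,\gamma_q\rangle-\langle\alpha_p\cup\beta_p,\gamma_p\rangle.$$

\emph{At a fixed component.} The bundle $\nu_F$ is the $K$-fixed part of $N_F$, which by \eqref{s} is the summand with $s(\chi)=0$. The bundle $\tilde E|_F$ is the sum of the $N_\chi$ with $s(\chi)=2$. Therefore
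$$\frac{e_G(\tilde E)|_F}{e_G(\nu_F)}=\prod_\chi e_G(N_\chi)^{s(\chi)-1}
=\frac{\prod_\chi e_G(N_\chi)^{s(\chi)}}{e_G(N_F)}.$$
By \eqref{num}, $\eta|_F/e_G(\nu_F)$ is the integrand in the statement.
\end{proof}

\section{Examples}\label{ex}

Take $g_1=g_2=g_3=e^{2\pi i/3}$ and $\tilde\alpha=\tilde\beta=\tilde\gamma=1$. On a line of weight $w$, the number $s=s(w)$ is the remainder of $w$ modulo $3$. An isolated fixed point with weights $w_1,\dots,w_n$ thus contributes $\Res\prod_k(w_ku)^{s(w_k)-1}$.

\subsection{A weighted projective space}
Let $M=\C^6$ with weights $(1,2,2,3,3,3)$, and let $p<0<q$. Then $X_p$ is empty and $X_q=\PP(1,2,2,3,3,3)$. The $3$-point function of $X_q$ is
$$\Res\frac{(2u)^2}{(3u)^3}=\frac4{27},$$
in agreement with \cite[\S5.1]{CH}.

\subsection{Several walls}
Let $G$ act on $M=\PP^3$ with weights $0,3,5,6$ on the homogeneous coordinates. Normalize $\omega$ and $\mu$ so that these numbers are also the critical values. The four fixed points contribute as follows.
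$$\begin{array}{c|cccc}
\mu&0&3&5&6\\ \hline
\text{weights}&(3,5,6)&(-3,2,3)&(-5,-2,1)&(-6,-3,-1)\\
\text{contribution}&5/18&-2/9&0&-1/18
\end{array}$$
The $3$-point function is $5/18$ for $0<r<3$, and $1/18$ for regular $r$ between $3$ and $6$. It returns to $0$ for $r>6$, as it must, since the quotient is then empty.

\end{document}
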